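# Density blow-up criteria at the scaling-critical exponent for the 3D compressible Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wen and Zhu proved that a strong solution of the isentropic Navier–Stokes equations in $\mathbb R^3$ continues as long as the density is bounded in $L^{q_1}$, for an unspecified large $q_1$, provided $\lambda<\frac{29}{3}\mu$. We obtain explicit exponents in the larger range $\lambda<23.88\mu$. In a smaller range, which contains the Stokes relation when $\gamma\ge1.03$, we reach every exponent above the scaling-critical value $\frac32(\gamma+1)$ and show that the critical norm concentrates at a singularity. For heat-conducting gases with arbitrary physical viscosities, we show that bounded temperature and an $L^q$ bound on the density, for any $q>6$, prevent blow-up. Vacuum is allowed throughout.

## 1. Introduction

### 1.1 Setting

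Write $\dot z=z_t+u\cdot\nabla z$. In $\mathbb R^3$ we consider
$$
\rho_t+\operatorname{div}(\rho u)=0,\qquad \rho\dot u+\nabla P=\mu\Delta u+(\mu+\lambda)\nabla\operatorname{div}u, \tag{1.1}
$$
with $\mu>0$ and $2\mu+3\lambda\ge0$. In the *isentropic* case, $P=a\rho^\gamma$ with $a>0$ and $\gamma>1$. In the *heat-conducting* case, $P=R\rho\theta$ and
$$
c_v\rho\dot\theta=\kappa\Delta\theta+Q-P\operatorname{div}u,\qquad Q=\tfrac\mu2|\nabla u+\nabla u^T|^2+\lambda(\operatorname{div}u)^2, \tag{1.2}
$$
with $R,c_v,\kappa>0$.

We use the solution class of [WZ]. Let $D_0^1=\{z\in L^6:\nabla z\in L^2\}$ and $D^{2,s}=\{z:\nabla^2z\in L^s\}$. For some $q_0\in(3,6]$, the data satisfy
$$
0\le\rho_0\in L^1\cap H^1\cap W^{1,q_0},\qquad u_0\in D^1_0\cap D^{2,2},
$$
$$
\mu\Delta u_0+(\mu+\lambda)\nabla\operatorname{div}u_0-\nabla P_0\in\sqrt{\rho_0}\,L^2 .
$$
For (1.2) we also require $0\le\theta_0\in D_0^1\cap D^{2,2}$ and $\kappa\Delta\theta_0+Q_0\in\sqrt{\rho_0}\,L^2$.

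By [CCK, CK] there is a unique strong solution on a maximal interval $[0,T^*)$. For every $T<T^*$ it satisfies
$$
\rho\in C([0,T];L^1\cap H^1\cap W^{1,q_0}),\qquad \rho_t\in C([0,T];L^2\cap L^{q_0}),
$$
$$
u\in C([0,T];D^1_0\cap D^{2,2})\cap L^2(0,T;D^{2,q_0}),\quad u_t\in L^2(0,T;D^1_0),\quad \sqrt\rho\,u_t\in L^\infty(0,T;L^2).
$$
The temperature is nonnegative and has the same regularity as $u$.

### 1.2 Previous results

**Isentropic flow.** Huang–Li–Xin [HLX] and Sun–Wang–Zhang [SWZ] proved that bounded density prevents blow-up if $\lambda<7\mu$. Wen–Zhu [WZ] extended the range to $\lambda<29\mu/3$ and replaced $L^\infty$ by $L^{q_1}$ with $q_1$ "large enough". Their argument uses at least $q_1>14\gamma/3$. To my knowledge this is the best criterion involving only the size of the density; its viscosity restriction is still the one quoted in [LS].

Choe–Yang [CY] need no viscosity restriction, but assume an additional bound on $\operatorname{div}u$. Their density exponent is $16$ for $\gamma=3/2$, and they ask for the minimal exponent. Singularities with unbounded density do occur, by Merle–Raphaël–Rodnianski–Szeftel [MRRS].

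**Heat-conducting flow.** Wen–Zhu [WZ] proved that bounded density and temperature prevent blow-up if $\lambda<3\mu$. They left open whether an analogue of their $L^{q_1}$ criterion holds. Jiu–Wang–Ye [JWY] weakened the temperature bound to an integral condition. Feireisl–Wen–Zhu [FWZ] obtained such a criterion without any viscosity restriction; see [XXZ] for weak Lebesgue versions. These results all assume bounded density.

### 1.3 New results

The isentropic system is invariant under
$$
(\rho,u)(t,x)\mapsto\big(\ell^{\frac2{\gamma+1}}\rho,\ \ell^{\frac{\gamma-1}{\gamma+1}}u\big)\big(\ell^{\frac{2\gamma}{\gamma+1}}t,\ \ell x\big).
$$
The Lebesgue norm of $\rho$ preserved by this scaling has exponent
$$
q_c=\tfrac32(\gamma+1)>3 .
$$
For $3<q<\infty$ put
$$
\sigma=\frac{2\sqrt{2q(q-3)}}{3(q-1)},\qquad \Lambda(q)=\frac{4-\sigma^2+\sigma\sqrt{8+\sigma^2}}{4(1-\sigma)}-2 . \tag{1.3}
$$
The function $\Lambda$ is continuous and increasing, with limit
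$$
\Lambda(\infty)=\big(1+\tfrac{2\sqrt2}3\big)(7+2\sqrt{10})-2=23.887\ldots
$$

| $q$ | $18/5$ | $4$ | $6$ | $10$ |
|---|---|---|---|---|
| $\Lambda(q)$, rounded down | $0.81$ | $1.65$ | $5.13$ | $9.79$ |

**Theorem 1.** *In the isentropic case, let $q_c\le q<\infty$ and $\lambda<\Lambda(q)\mu$. If $T^*<\infty$, then*
$$
\limsup_{K\to\infty}\ \sup_{0\le t<T^*}K^q\,\big|\{x:\rho(t,x)>K\}\big|>0 . \tag{1.4}
$$
*In particular, the family $\{\rho(t)^q\}_{t<T^*}$ is not uniformly integrable.*

**Corollary 2.** *In the isentropic case, let $q_c<q<\infty$ and $\lambda<\Lambda(q)\mu$. If $T^*<\infty$, then*
$$
\limsup_{t\uparrow T^*}\|\rho(t)\|_{L^q}=\infty,
$$
*and the same holds for the weak $L^q$ norm. This covers the following cases.*

1. *For every $\lambda<\Lambda(\infty)\mu$, all $q>\max\{q_c,\Lambda^{-1}(\lambda/\mu)\}$. In particular, bounded density prevents blow-up in this range.*
2. *In the range $\lambda<29\mu/3$ of [WZ], all $q>\max\{q_c,10\}$.*
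3. *If $\lambda<\Lambda(q_c)\mu$, all $q>q_c$. Then (1.4) also holds for $q=q_c$.*

Case 3 includes $\gamma=5/3$ with $\lambda\le1.65\mu$, where $q_c=4$, and $\gamma=7/5$ with $\lambda\le0.8\mu$, where $q_c=18/5$. It also includes the Stokes relation $\lambda=-2\mu/3$ for every $\gamma\ge1.03$, because $\Lambda=-2/3$ corresponds to $\sigma=1/6$.

**Theorem 3.** *In the heat-conducting case, assume only $\mu>0$ and $2\mu+3\lambda\ge0$. If $T^*<\infty$, then for every $q>6$,*
$$
\limsup_{t\uparrow T^*}\big(\|\rho(t)\|_{L^q}+\|\theta(t)\|_{L^\infty}\big)=\infty .
$$

Theorem 3 improves the second theorem of [WZ] and the bounded-temperature case of [FWZ] for these data.

**Scope.** The isentropic viscosity restriction is relaxed but not removed. I do not prove that boundedness in $L^{q_c}$ alone suffices, or that the exponent $6$ in Theorem 3 is optimal.

The known singularities give evidence that $q_c$ is the right threshold. Let $l=2/(\gamma-1)\in(\sqrt3,3)$, outside a countable set. The implosions of [MRRS] have final density comparable to $|x|^{-\alpha}$ near the origin, with $3/\alpha$ arbitrarily close to $\frac{3(l+\sqrt3)}{l(3-\sqrt3)}$. This number and $q_c$ both tend to $3+\sqrt3$ as $\gamma\uparrow1+2/\sqrt3$.

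**Method.** The earlier density criteria pass through a bound on $\|\nabla u\|_{L^2}$, which is supercritical when $\gamma<3$. We instead estimate $\int\rho|\dot u|^r$ and $\|P\|_{L^\infty}^r$ together, for a suitable $r>3$. The main new ingredient is a coercivity inequality whose constant does not depend on the density (Lemma 7). It yields a logarithmic Lyapunov functional whose dissipation controls $\|P\|_{L^\infty}$.

Both proofs end with the following published criterion, which holds for all physical viscosities.

**Theorem S** ([HLX] for isentropic flow; [HL, Theorem 1.2] for heat-conducting flow). *Let $T^*<\infty$, $m>3$ and $2/s+3/m\le1$. Then one cannot have both $\rho\in L^\infty((0,T^*)\times\mathbb R^3)$ and $u\in L^s(0,T^*;L^m)$.*

## 2. Preliminaries

We write $\|\cdot\|_s$ and $\|\cdot\|_{s,j}$ for the Lebesgue and Lorentz norms on $\mathbb R^3$. We use these standard facts (see [O] for the first two):

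- Hölder's inequality holds in Lorentz spaces, and $L^{s,j}\subset L^{s,j'}$ for $j\le j'$.
- $\|V\|_{6,2}\le C\|\nabla V\|_2$ for $V\in D^1_0$.
- Calderón–Zygmund operators and the maximal operator $\mathcal M$ are bounded on $L^{s,j}$ for $1<s<\infty$ and $1\le j\le\infty$.

Set $(\nabla z)_{ij}=\partial_jz_i$ and
$$
\nu=2\mu+\lambda,\qquad \mathbb SA=\mu A+(\mu+\lambda)(\operatorname{tr}A)I,\qquad \Sigma=\mathbb S\nabla u-PI,\qquad f=\dot u .
$$
Then $\mathbb SA:A\ge\mu|A|^2$, and the momentum equation reads
$$
\rho f=\operatorname{div}\Sigma. \tag{2.1}
$$
Mass is conserved. On each $[0,T]$ with $T<T^*$, the functions $\rho,u,P$ are bounded, $\nabla u\in L^\infty_t(L^2\cap L^6)\cap L^2_tL^\infty$, and $f\in L^2_tD^1_0$.

For matrices, put $N(A,A')=\operatorname{tr}A\operatorname{tr}A'-\operatorname{tr}(AA')$. Integration by parts and density give
$$
\int N(\nabla z,\nabla\varphi)=0\qquad(z,\varphi\in D^1_0). \tag{2.2}
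$$

**Splitting the velocity.** As in [SWZ], let $v=\nu^{-1}\nabla\Delta^{-1}P$ and $w=u-v$. Then $w\in D_0^1\cap D^{2,2}$ and $\operatorname{div}\mathbb S\nabla w=\rho f$. The effective viscous flux is $G=\nu\operatorname{div}u-P=\nu\operatorname{div}w$. For $1<s<\infty$,
$$
\|\nabla v\|_s\le C\|P\|_s,\qquad\|\nabla^2w\|_{s,j}\le C\|\rho f\|_{s,j}. \tag{2.3}
$$
Compare $\nabla w(x)$ with its average against a smooth bump on $B_\ell(x)$, and integrate by parts in that average. For a.e. $x$ and all $\ell>0$, this gives
$$
|\nabla w(x)|\le\frac C{\ell^4}\int_{B_\ell(x)}|w|+C\int_{B_\ell(x)}\frac{|\nabla^2w(\xi)|}{|x-\xi|^2}\,d\xi . \tag{2.4}
$$
The right side is at most $C\ell^{-1}\mathcal Mw+C\ell\,\mathcal M(\nabla^2w)$. Optimizing in $\ell$ yields the known inequality [MS]
$$
|\nabla w|^2\le C\,\mathcal Mw\ \mathcal M(\nabla^2w). \tag{2.5}
$$

**The acceleration equation.** For a vector field $V\in L^\infty_tH^1$ with $V_t\in L^2_tL^2$, one has in distributions
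$$
\partial_t\operatorname{div}V+\operatorname{div}(u\operatorname{div}V)=\operatorname{div}\big(\dot V+V\operatorname{div}u-V\cdot\nabla u\big). \tag{2.6}
$$
Apply this to the rows of $\Sigma$. The material derivative of $\nabla u$ is $\nabla f-(\nabla u)^2$, so we obtain Hoff's equation [H]:
$$
\partial_t(\rho f)+\operatorname{div}(\rho f\otimes u)=\operatorname{div}(\mathbb S\nabla f+F),\qquad |F|\le C\big(|\nabla u|^2+P|\nabla u|+|\dot P|\big). \tag{2.7}
$$
The next lemma justifies testing such equations in the presence of vacuum.

**Lemma 4.** *Let $T<T^*$. Suppose $z\in L^2(0,T;D_0^1)$, scalar or vector valued, and $H\in L^2(0,T;L^2)$ satisfy*
$$
\partial_t(\rho z)+\operatorname{div}(\rho z\otimes u)=\operatorname{div}H .
$$
*Let $\Phi\in C^2$ have bounded Hessian, with $\Phi(0)=0$ and $\Phi'(0)=0$. Then $\int\rho\Phi(z)$ agrees a.e. with an absolutely continuous function on $[0,T]$, and*
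$$
\frac d{dt}\int\rho\Phi(z)=-\int H:\nabla\big(\Phi'(z)\big).
$$

*Proof.* Since $u$ is bounded and $\nabla u\in L^1_tL^\infty$, the flow $X$ of $u$ defines a bi-Lipschitz change of variables on $[0,T]\times\mathbb R^3$. Moreover $(\rho\circ X)\det\nabla X=\rho_0$. The functions $\tilde z=z\circ X$ and $\tilde H=(H\circ X)\operatorname{cof}\nabla X$ lie in the same spaces as $z$ and $H$, and
$$
\partial_t(\rho_0\tilde z)=\operatorname{div}\tilde H .
$$
Mollify in time and test with $\Phi'(\tilde z_\varepsilon)\in D^1_0$. This is allowed because $\rho_0\in L^{3/2}$, and it gives
$$
\frac d{dt}\int\rho_0\Phi(\tilde z_\varepsilon)=-\int\tilde H_\varepsilon:\nabla\big(\Phi'(\tilde z_\varepsilon)\big).
$$
Locally in time, $\tilde z_\varepsilon\to\tilde z$ in $L^2_tD_0^1$ and $\tilde H_\varepsilon\to\tilde H$ in $L^2_tL^2$. Since $\Phi''$ is bounded and continuous, both integrals converge in $L^1_{\rm loc}(0,T)$. The limit of the right side belongs to $L^1(0,T)$. Changing variables back proves the lemma. ∎

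## 3. A linear $L^r$ estimate

In Sections 3 and 4, fix $q$ as in Theorem 1 and set
$$
r=\frac{3(q-1)}{q-3}>3,\qquad p=\frac{3r}{r+1}\in(2,3),\qquad \mathcal D(z)=\int|z|^{r-2}|\nabla z|^2 .
$$
Then
$$
q=\frac{3(r-1)}{r-3},\qquad\sigma=\frac{2\sqrt{r-1}}r,\qquad\frac1p=\frac13+\frac1{3r},\qquad\frac2p+\frac{r-2}{3r}=1 . \tag{3.1}
$$
For $z\in D_0^1$, the Lorentz–Sobolev inequality for $|z|^{r/2}$ and Hölder's inequality give
$$
\|z\|_{3r,r}^r\le C\mathcal D(z),\qquad\int|F|^2|z|^{r-2}\le C\|F\|_{p,r}^2\,\mathcal D(z)^{1-2/r}. \tag{3.2}
$$

The viscosity restriction is used only in the next lemma. It is an $L^r$-dissipativity condition for the Lamé operator, of the kind studied by Cialdea–Maz'ya [CM]. The device of adding a null Lagrangian is taken from Dindoš–Li–Pipher [DLP]. I claim no novelty for this algebraic step.

**Lemma 5.** *If $\lambda<\Lambda(q)\mu$, there are $\tau,c>0$ such that*
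$$
\mathbb SA:EA-\mu\tau N(A,EA)\ge c|A|^2
$$
*for every $3\times3$ matrix $A$ and every $E=I+(m-1)e\otimes e$ with $|e|=1$ and $1\le m\le r-1$.*

*Proof.* Put $\beta=1+\lambda/\mu>0$. We first choose $\tau\in(0,\sigma)$ such that
$$
(\beta-\tau)^2<\sigma^2(1+\beta)\Big(\beta+\frac{1-\tau}2\Big). \tag{3.3}
$$
If $\beta<\sigma$, take $\tau=\beta$. Otherwise consider (3.3) with $\tau=\sigma$. The left side minus the right side is a convex quadratic in $\beta$. It is negative at $\beta=\sigma$, and its larger root is $\Lambda(q)+1$. Hence (3.3) holds for $\tau=\sigma$, and therefore for slightly smaller $\tau$.

By rotation we may assume $e=e_1$. Put $\alpha=A_{22}+A_{33}$ and $\delta=A_{22}-A_{33}$. The quadratic form, divided by $\mu$, equals
$$
\begin{aligned}
&\sum_{i=2,3}\big[mA_{1i}^2+\tau(m+1)A_{1i}A_{i1}+A_{i1}^2\big]+\big[A_{23}^2+2\tau A_{23}A_{32}+A_{32}^2\big]+\tfrac{1+\tau}2\delta^2\\
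&\qquad+\Big[m(1+\beta)A_{11}^2+(\beta-\tau)(m+1)A_{11}\alpha+\big(\beta+\tfrac{1-\tau}2\big)\alpha^2\Big].
\end{aligned}
$$
For $1\le m\le r-1$ we have $4m/(m+1)^2\ge\sigma^2$. Thus $\tau<\sigma<1$ and (3.3) make each bracket positive definite. Compactness of the range of $m$ gives a uniform $c$. ∎

**Lemma 6.** *Suppose that, for all $T<T^*$, $z\in L^2(0,T;D^1_0)$ and $F\in L^\infty(0,T;L^2\cap L^3)$, and that*
$$
\partial_t(\rho z)+\operatorname{div}(\rho z\otimes u)=\operatorname{div}(\mathbb S\nabla z+F).
$$
*Then $\mathcal D(z)\in L^1_{\rm loc}(0,T^*)$, the function $\int\rho|z|^r$ agrees a.e. with a locally absolutely continuous function on $(0,T^*)$, and*
$$
\frac d{dt}\int\rho|z|^r+c\,\mathcal D(z)\le C\|F\|_{p,r}^r . \tag{3.4}
$$
*The constants depend only on $\mu,\lambda,r$.*

*Proof.* For $2\le s\le r$ and $n\in\mathbb N$, define $\Phi_n$ by
$$
\Phi_n(0)=0,\qquad\Phi_n'(\xi)=\omega_n(\xi)\xi,\qquad\omega_n(\xi)=\frac{|\xi|^{s-2}}{1+|\xi|^{s-2}/n}.
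$$
Its Hessian is bounded and continuous. It equals $\omega_nE$, where $E$ is as in Lemma 5 with $e=\xi/|\xi|$ and
$$
m=1+\frac{s-2}{1+|\xi|^{s-2}/n}.
$$
Lemma 4, identity (2.2) with $\varphi=\Phi_n'(z)$, Lemma 5 and Young's inequality give
$$
\frac d{dt}\int\rho\Phi_n(z)+c\int\omega_n(z)|\nabla z|^2\le C\int\omega_n(z)|F|^2 . \tag{3.5}
$$
Let $V_n=\omega_n(z)^{1/2}|z|$. Then $|\nabla V_n|^2\le C\omega_n(z)|\nabla z|^2$. Also $\omega_n(z)\le V_n^{2(s-2)/s}$, because $\omega_n(z)\le|z|^{s-2}$. So the right side of (3.5) is at most
$$
C\|F\|_{3s/(s+1)}^2\Big(\int\omega_n(z)|\nabla z|^2\Big)^{1-2/s}\le\frac c2\int\omega_n(z)|\nabla z|^2+C\|F\|^s_{3s/(s+1)} .
$$
The last term is locally bounded in time, since $2\le 3s/(s+1)<3$.

Suppose $\int\rho|z|^s<\infty$ for a.e. $t$. Integrate from a.e. starting time and let $n\to\infty$. By monotone convergence, $\int\rho|z|^s$ is locally bounded on $(0,T^*)$, and $\int|z|^{s-2}|\nabla z|^2$ is locally integrable there. Hence $z(t)\in L^{3s}$ for a.e. $t$. Since $\rho(t)\in L^1\cap L^\infty$, the supposition then holds with $\min\{3s,r\}$ in place of $s$. It holds for $s=2$, so finitely many steps reach $s=r$.

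For $s=r$, (3.2) shows that $(|\nabla z|+|F|)|z|^{r-2}|\nabla z|$ is integrable in space and locally in time. Dominated convergence in the identity of Lemma 4 gives the absolute continuity. Finally, let $n\to\infty$ in (3.5), and use (3.2) and Young's inequality to obtain (3.4). ∎

## 4. Proof of Theorem 1

Suppose $T^*<\infty$ and (1.4) fails. Then for each $\varepsilon>0$ there is $K_\varepsilon\ge1$ such that
$$
|\{\rho(t)>K\}|\le\varepsilon K^{-q}\qquad(K\ge K_\varepsilon,\ t<T^*). \tag{4.1}
$$
Together with conservation of mass, this gives
$$
M:=\sup_{t<T^*}\|\rho(t)\|_{q,\infty}<\infty .
$$
In this section $c$ and $C$ depend only on $M,\mu,\lambda,a,\gamma,q$. In particular they do not depend on $\varepsilon$. Put
$$
g=\mathcal D(u)+\|P\|_p^r,\qquad y=\int\rho|f|^r,\qquad D=\mathcal D(f).
$$
Lemma 6 with $z=u$ and forcing $-PI$ gives
$$
\frac d{dt}\int\rho|u|^r+cg\le C\|P\|_p^r . \tag{4.2}
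$$
Since $\dot P=-\gamma P\operatorname{div}u$, the forcing in (2.7) satisfies $|F|\le C(|\nabla u|^2+P^2)$. It therefore lies in $L^\infty(0,T;L^2\cap L^3)$ for $T<T^*$. Lemma 6 with $z=f$ gives
$$
y'+cD\le C\|F\|_{p,r}^r . \tag{4.3}
$$

### 4.1 Coercivity

**Lemma 7.** *For a.e. $t$, $\ y\le Cg^{1/r}D^{1-1/r}$. The constant depends only on $\mu,\lambda,r$.*

*Proof.* Fix a time at which $f\in D_0^1$, $D<\infty$ and (2.1) holds. Then
$$
\int\rho f\cdot\varphi=-\int\Sigma:\nabla\varphi\qquad(\varphi\in D_0^1). \tag{4.4}
$$
Define
$$
W=\int|f|^{r-2}(|\nabla u|^2+P^2),\qquad W_P=\int|f|^{r-2}P^2 .
$$
Both are finite by (3.2). Let $f_n=\min\{|f|,n\}$. Taking $\varphi=f_n^{r-2}f$ in (4.4) and letting $n\to\infty$ yields
$$
y\le C(WD)^{1/2}. \tag{4.5}
$$

To estimate $W$, fix $k>0$ and take $\varphi=\chi u$, where
$$
\chi=\big(f_n^{r-2}-k^{r-2}|u|^{r-2}\big)_+ .
$$
This test function lies in $D_0^1$, because $r>3$ and $u$ is bounded. On $\{\chi>0\}$ we have $k|u|<|f|$. Consequently
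$$
|u||\nabla\chi|\le(r-2)\big(k^{-1}|f|^{r-2}|\nabla f|+k^{r-2}|u|^{r-2}|\nabla u|\big)\mathbf 1_{\{\chi>0\}} . \tag{4.6}
$$
Equation (4.4) gives
$$
\mu\int\chi|\nabla u|^2\le\int\rho|f||u|\chi+C\int\chi P|\nabla u|+C\int(|\nabla u|+P)|u||\nabla\chi| .
$$
The first term on the right is at most $y/k$. The second is at most $C(WW_P)^{1/2}$. By (4.6), the third is at most
$$
Ck^{-1}(WD)^{1/2}+Ck^{r-2}\mathcal D(u)+C(WW_P)^{1/2}.
$$
Here the contribution of $Pk^{r-2}|u|^{r-2}|\nabla u|$ was bounded using $k|u|<|f|$ once more.

Now use $f_n^{r-2}\le\chi+k^{r-2}|u|^{r-2}$ and (4.5), and let $n\to\infty$. Since $W_P\le(WW_P)^{1/2}$, we get
$$
W\le C\big[k^{-1}(WD)^{1/2}+k^{r-2}\mathcal D(u)+(WW_P)^{1/2}\big].
$$
Young's inequality gives $W\le C[k^{-2}D+k^{r-2}\mathcal D(u)+W_P]$. Take the infimum over $k$ and bound $W_P$ by (3.2). The result is $W\le Cg^{2/r}D^{1-2/r}$. Inserting this in (4.5) proves the lemma. ∎

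### 4.2 Two elliptic bounds

**Lemma 8.** *For a.e. $t$,*
$$
\|F\|_{p,r}^r\le Cg\,\big(y+\|P\|_\infty^r\big),\qquad\|G\|_\infty\le Cg^{1/r^2}D^{(r-1)/r^2}. \tag{4.7}
$$

*Proof.* By (2.3) and the Sobolev embedding into $L^{3r,p}\subset L^{3r,r}$ [O], we have $\|v\|_{3r,r}\le C\|P\|_p$. Together with (3.2), this gives
$$
\|w\|_{3r,r}\le Cg^{1/r}.
$$
By (3.1), $\frac{r-1}{rq}+\frac1r=\frac13$. Writing $\rho f=\rho^{1-1/r}\cdot\rho^{1/r}f$, we obtain
$$
\|\nabla^2w\|_{3,\infty}\le C\|\rho f\|_{3,\infty}\le CM^{1-1/r}y^{1/r}.
$$
Hence (2.5) gives $\||\nabla w|^2\|_{p,r}\le C(gy)^{1/r}$. Also
$$
\big\||\nabla v|^2+P^2\big\|_{p,r}\le C\|P\|_{2p}^2\le C\|P\|_p\|P\|_\infty .
$$
These two estimates prove the first bound.

For the second, define $b$ by $\frac1b=\frac1q+\frac1{3r}$. Then $1-\frac3b=\frac{r+1}{r(r-1)}>0$, and
$$
\|\nabla^2w\|_{b,\infty}\le CM\|f\|_{3r}\le CD^{1/r}.
$$
Thus (2.4) gives, for every $\ell>0$,
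$$
\|\nabla w\|_\infty\le C\ell^{-\frac{r+1}r}g^{1/r}+C\ell^{\frac{r+1}{r(r-1)}}D^{1/r}.
$$
Optimize in $\ell$ and recall that $G=\nu\operatorname{div}w$. ∎

### 4.3 The Lyapunov inequality

Along particle paths,
$$
\dot P=-\frac\gamma\nu P(P+G)\le\frac\gamma\nu P\big(\|G\|_\infty-P\big).
$$
Define $\Pi(t)$ by
$$
\Pi'=\frac\gamma\nu\Pi\big(\|G\|_\infty-\Pi\big),\qquad\Pi(0)=1+\|P_0\|_\infty .
$$
The equation for $1/\Pi$ is linear, and $\|G\|_\infty$ is integrable on $[0,T]$ for $T<T^*$. So $\Pi$ is positive and locally absolutely continuous on $[0,T^*)$. ODE comparison and the inequality $(1/\Pi)'\le\gamma/\nu$ give
$$
\|P(t)\|_\infty\le\Pi(t),\qquad\Pi(t)\ge(1+\gamma T^*/\nu)^{-1}. \tag{4.8}
$$
By (4.7),
$$
\Pi^r\|G\|_\infty\le C\,(g\Pi^r)^{\frac1{r^2}}\,D^{\frac{r-1}{r^2}}\,(\Pi^{r+1})^{\frac{r-1}r}.
$$
The three exponents sum to $1$. Young's inequality therefore gives, for any $\delta>0$,
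$$
(\Pi^r)'+\frac{r\gamma}{2\nu}\Pi^{r+1}\le\delta D+C_\delta\,g\Pi^r .
$$
Set $Y=y+\Pi^r$. Add (4.3), use (4.7) and (4.8), and fix $\delta$ small. We obtain
$$
Y'+c\,(D+\Pi^{r+1})\le CgY .
$$
Lemma 7 gives $y^{1+1/r}\le C(gy)^{1/r}D^{1-1/r}\le C(gy+D)$. Hence
$$
Y^{1+1/r}\le C\big(gY+D+\Pi^{r+1}\big),
$$
and so $Y'+cY^{1+1/r}\le CgY$. Dividing by $Y$ and using $Y^{1/r}\ge\Pi$ yields
$$
(\log Y)'+c\,\Pi\le Cg .
$$
Add a sufficiently large multiple $C_1$ of (4.2):
$$
\frac d{dt}\Big(\log Y+C_1\int\rho|u|^r\Big)+c\,\Pi+g\le C\|P\|_p^r . \tag{4.9}
$$

### 4.4 Conclusion

By (3.1), $p(1-\frac1r)=\frac{3q}{2q-3}$. So the hypothesis $q\ge q_c$ is equivalent to
$$
\gamma p-q\le\gamma p/r .
$$
Let $\bar\rho=\|\rho(t)\|_\infty$. The layer-cake formula, (4.1) and $K_\varepsilon\ge1$ give
$$
\begin{aligned}
\int\rho^{\gamma p}&\le K_\varepsilon^{\gamma p-1}\|\rho_0\|_1+\gamma p\,\varepsilon\int_{K_\varepsilon}^{\max\{K_\varepsilon,\bar\rho\}}K^{\gamma p-q-1}\,dK\\
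&\le K_\varepsilon^{\gamma p-1}\|\rho_0\|_1+r\varepsilon\,\bar\rho^{\,\gamma p/r}.
\end{aligned}
$$
Therefore
$$
\|P\|_p^r\le C_\varepsilon+C\varepsilon^{r/p}\,\Pi,
$$
where $C_\varepsilon$ is independent of $t$. Fix $\varepsilon$ so small that the last term is absorbed by $c\Pi$ in (4.9).

Integrate (4.9) from some $t_0\in(0,T^*)$. By (4.8), $\log Y$ is bounded below. We conclude that
$$
\sup_{t_0\le t<T^*}Y(t)<\infty,\qquad\int_{t_0}^{T^*}g\,dt<\infty .
$$
The first bound and (4.8) show that $\rho$ is bounded up to $T^*$. The second and (3.2) show that $u\in L^r(0,T^*;L^{3r})$. Since $\frac2r+\frac3{3r}=\frac3r<1$, this contradicts Theorem S. ∎

**Proof of Corollary 2.** Suppose $\|\rho(t)\|_{q,\infty}$ is bounded on $[0,T^*)$. Choose $q'\in(q_c,q)$ with $\lambda<\Lambda(q')\mu$. Then $K^{q'}|\{\rho(t)>K\}|\le CK^{q'-q}$ uniformly in $t$. This contradicts Theorem 1 with exponent $q'$. Cases 1–3 follow from the monotonicity of $\Lambda$, the inequality $\Lambda(10)>29/3$, and conservation of mass. ∎

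## 5. Proof of Theorem 3

This section does not use Sections 3 and 4. By conservation of mass we may assume $q<\infty$. Suppose that $T^*<\infty$ and
$$
0\le\theta\le M,\qquad\|\rho(t)\|_q\le M\qquad(t<T^*).
$$
Constants may now depend on $M$, $q$, $T^*$, the coefficients and the solution near $t=0$. They do not depend on the time $T<T^*$ used below.

The functions $\rho$ and $P$ are bounded in $L^s$ for $1\le s\le q$. Put
$$
B=|\nabla u|+P,\qquad h=\dot\theta .
$$
Testing (2.1) with $u$ gives
$$
\int_0^{T^*}\|B\|_2^2\,dt\le C. \tag{5.1}
$$

**Step 1: a weighted Korn inequality.** We claim that
$$
\int|u|^3|\nabla u|^2\le C\int|u|^3Q . \tag{5.2}
$$
Let $E=I+3e\otimes e$ with $|e|=1$. If $A=\alpha I+\Omega$ with $\Omega$ antisymmetric, then
$$
N(A,EA)=2\alpha^2\operatorname{tr}E+|E^{1/2}\Omega|^2\ge|A|^2 .
$$
For a general matrix $A$ with trace-free symmetric part $A^0$, Young's inequality then gives
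$$
N(A,EA)\ge\tfrac12|A|^2-C|A^0|^2 .
$$
Take $A=\nabla u$ and $e=u/|u|$, multiply by $|u|^3$ and integrate. The left side integrates to zero, by (2.2) with $\varphi=|u|^3u$. Since $2\mu+3\lambda\ge0$ implies $Q\ge2\mu|(\nabla u)^0|^2$, we obtain (5.2).

**Step 2: a Serrin bound.** We use the viscous heating to control the velocity, an idea of [FWZ]. Test (2.1) with $3e^{-\theta}|u|u$ and (1.2) with $-c_v^{-1}e^{-\theta}|u|^3$, and add. Since $e^{-M}\le e^{-\theta}\le1$,
$$
\frac d{dt}\int\rho e^{-\theta}|u|^3+c\int|u|^3\big(Q+|\nabla\theta|^2\big)\le C\int\big(|u|B^2+|u|^2B|\nabla\theta|+|u|^3P|\nabla u|\big).
$$
Use (5.2), Young's inequality and $|u|\le\delta|u|^3+C_\delta$ with $\delta$ small. This gives
$$
\frac d{dt}\int\rho e^{-\theta}|u|^3+c\int|u|^3|\nabla u|^2\le C\|B\|_2^2+C\|P\|_{5/2}^2\|u\|_{15}^3 .
$$
Sobolev's inequality gives $\|u\|_{15}^5\le C\int|u|^3|\nabla u|^2$ and $\|v\|_{15}\le C\|P\|_{5/2}$. With (5.1), we obtain
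$$
\int_0^{T^*}\big(\|u\|_{15}^5+\|w\|_{15}^5\big)\,dt\le C . \tag{5.3}
$$

**Step 3: the acceleration.** Fix $T<T^*$ and define the finite quantity
$$
\mathcal H=1+\int_0^T\|\rho h\|_2^2\,dt .
$$
Our goal is to bound $\mathcal H$ independently of $T$.

Here $\dot P=R\rho h-P\operatorname{div}u$, so (2.7) holds with $|F|\le C(B^2+\rho|h|)$. Lemma 4 with $\Phi(\xi)=|\xi|^2$ gives
$$
\frac d{dt}\|\sqrt\rho f\|_2^2+\mu\|\nabla f\|_2^2\le C\big(\|B\|_4^4+\|\rho h\|_2^2\big).
$$
By (2.5), (2.3) and Hölder's inequality,
$$
\|\nabla w\|_4^2\le C\|w\|_{15}\|\rho f\|_{30/13}\le C\|w\|_{15}\,\|\rho\|_6^{4/5}\|\sqrt\rho f\|_2^{2/5}\|f\|_6^{3/5}.
$$
Hence, for every $\delta>0$,
$$
\|B\|_4^4\le C+\delta\|\nabla f\|_2^2+C_\delta\|w\|_{15}^5\|\sqrt\rho f\|_2^2 .
$$
The Gagliardo–Nirenberg inequality and (1.2) also give
$$
\|\nabla\theta\|_4^4\le C\|\theta\|_\infty^2\|\nabla^2\theta\|_2^2\le C\big(\|\rho h\|_2^2+\|B\|_4^4\big).
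$$
By Gronwall's inequality and (5.3),
$$
\operatorname*{ess\,sup}_{t\le T}\|\sqrt\rho f\|_2^2+\int_0^T\big(\|\nabla f\|_2^2+\|B\|_4^4+\|\nabla\theta\|_4^4\big)\,dt\le C\mathcal H . \tag{5.4}
$$
Moreover, $\|\nabla w\|_3\le C\|\rho f\|_{3/2}\le C\|\rho\|_3^{1/2}\|\sqrt\rho f\|_2$. Therefore
$$
\sup_{t\le T}\|B\|_3^2\le C\mathcal H . \tag{5.5}
$$

**Step 4: two estimates for $h$.** Apply the operator $z\mapsto z_t+\operatorname{div}(uz)$ to (1.2), using (2.6) with $V=\nabla\theta$. The result is
$$
c_v\big[\partial_t(\rho h)+\operatorname{div}(\rho hu)\big]=\operatorname{div}(\kappa\nabla h+F_1)+F_0,
$$
where
$$
|F_1|\le CB|\nabla\theta|,\qquad|F_0|\le CB\big(|\nabla f|+B^2+\rho|h|\big).
$$
By (5.4) and (5.5),
$$
\int_0^T\big(\|F_1\|_2^2+\|F_0\|_{6/5}^2\big)\,dt\le C\mathcal H^2 .
$$
Write $F_0=\operatorname{div}\nabla\Delta^{-1}F_0$, where $\|\nabla\Delta^{-1}F_0\|_2\le C\|F_0\|_{6/5}$. Since $h\in L^2(0,T;D_0^1)$, Lemma 4 applies and gives
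$$
\int_0^T\|\nabla h\|_2^2\,dt\le C\mathcal H^2 . \tag{5.6}
$$

Next, as in [WZ], test (1.2) with $h$:
$$
c_v\int\rho h^2=-\kappa\int\nabla\theta\cdot\nabla h+\int Qh-R\int\theta\,\rho h\operatorname{div}u .
$$
The function $\psi=\frac\kappa2|\nabla\theta|^2+(M-\theta)Q$ is nonnegative and belongs to $W^{1,1}((0,T)\times\mathbb R^3)$. It satisfies
$$
\big|\dot\psi+\psi\operatorname{div}u-\kappa\nabla\theta\cdot\nabla h+Qh\big|\le CB\big(|\nabla\theta|^2+|\nabla f|+B^2\big).
$$
Since $\frac d{dt}\int\psi=\int(\dot\psi+\psi\operatorname{div}u)$, we get
$$
\frac d{dt}\int\psi+c_v\int\rho h^2\le C\int B\big(|\nabla\theta|^2+|\nabla f|+B^2+\rho|h|\big).
$$
The Cauchy–Schwarz inequality, (5.1) and (5.4) yield
$$
\int_0^T\|\sqrt\rho h\|_2^2\,dt\le C\mathcal H^{1/2}. \tag{5.7}
$$

**Step 5: conclusion.** Let $\eta=3/(2q-3)$. Since $q>6$, we have $\eta<1/3$. Hölder's inequality gives
$$
\|\rho h\|_2\le\|\rho\|_q^{(1+\eta)/2}\,\|\sqrt\rho h\|_2^{1-\eta}\,\|h\|_6^\eta .
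$$
By (5.6) and (5.7),
$$
\mathcal H\le1+C\mathcal H^{\frac{1-\eta}2+2\eta}=1+C\mathcal H^{\frac{1+3\eta}2}.
$$
The exponent is less than $1$, so $\mathcal H\le C$ uniformly in $T$. By (5.4), $\nabla f\in L^2(0,T^*;L^2)$.

Define $b$ by $\frac1b=\frac1q+\frac16$, so that $b>3$. Sobolev's inequality and (2.3) give
$$
\|G\|_\infty\le C\big(\|G\|_2+\|\nabla G\|_b\big)\le C\big(\|B\|_2+\|\rho\|_q\|f\|_6\big).
$$
Thus $G\in L^2(0,T^*;L^\infty)$. Since $P\ge0$, along particle paths
$$
\dot\rho=-\nu^{-1}\rho\,(G+P)\le\nu^{-1}\|G\|_\infty\,\rho .
$$
Hence $\rho$ is bounded up to $T^*$. By (5.3), $u\in L^5(0,T^*;L^{15})$. This contradicts Theorem S. ∎
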